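\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\bp}{\bar p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dist}{\operatorname{dist}}

\title{The cheapest way to increase the chromatic number\\ of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can an adversary who sees the random graph $G_{n,p}$ raise its chromatic number more cheaply than by building a clique? We show that asymptotically he cannot, whether the cost is the number of added edges or their maximum degree. If $np\to\infty$ and $1-p=n^{-o(1)}$, and $t<n$ exceeds the chromatic number by a constant factor, then reaching chromatic number $t$ takes $(1+o(1))(1-p)t^2/2$ new edges, and $(1+o(1))(1-p)t$ new edges at some vertex. This proves the conjecture of Alon and Sudakov on local resilience, with the optimal constant, and confirms the value they proposed for the global resilience. Their bounds were restricted to $n^{-1/3+\delta}\le p\le 1/2$.
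\end{abstract}

\section{Introduction}

The random graph $G_{n,p}$ has $n$ labeled vertices and contains each possible edge independently with probability $p$. An event occurs \emph{asymptotically almost surely} (a.a.s.) if its probability tends to one as $n\to\infty$. Put
$$b=\frac1{1-p},\qquad \chi_0=\frac{n}{2\log_b(np)}.$$
By theorems of Bollob\'as \cite{Bol} and \L uczak \cite{Luc}, if $np\to\infty$ and $p$ is bounded away from one, then a.a.s.\ $\chi(G_{n,p})=(1+o(1))\chi_0$. In this paper we determine how many edges one can add before this estimate breaks down.

Questions of this type were first studied systematically by Sudakov and Vu \cite{SV}. The \emph{global resilience} of a graph $G$ with respect to a decreasing property is the least number of edges in a graph $H$ on the same vertex set such that $G\cup H$ lacks the property. The \emph{local resilience} is the least maximum degree of such an $H$. The graph $H$ may depend on $G$, and this is the source of the difficulty.

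Consider the property $\chi\le(1+\eps)\chi_0$. Sudakov and Vu showed that for dense $G_{n,p}$ its local resilience is at least $np^2/\log^5n$. For sparse graphs they showed that it exceeds any given constant once $np$ is large enough. Alon and Sudakov \cite{AlSu} proved that for $n^{-1/3+\delta}\le p\le1/2$ the global resilience is at least $2^{-10}\eps^2\chi_0^2$, and the local resilience is at least $2^{-7}\eps\chi_0/\log\log n$. They conjectured that the factor $\log\log n$ is not needed. They also suggested that the global resilience is attained by building a clique, so that the constant in front of $\chi_0^2$ should not vanish with $\eps$. As far as we know, their bounds are the best to date. A recent account is given by Kang and McDiarmid \cite{KM}, who treat the removal of edges and discuss what would follow if the results on addition were extended to all $np\to\infty$.

We answer both questions, in this whole range and with sharp constants.

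\begin{theorem}\label{global}
For every $\eps>0$ there is $c>0$ such that if $\frac1{cn}\le p\le1-n^{-c}$, then a.a.s.\ every graph $H$ on the vertex set of $G_{n,p}$ satisfies
$$\chi(G_{n,p}\cup H)\le(1+\eps)\max\left\{\chi_0,\ \sqrt{\frac{2e(H)}{1-p}}\right\}.$$
\end{theorem}

\begin{theorem}\label{local}
For every $\eps>0$ there is $c>0$ such that if $\frac1{cn}\le p\le1-n^{-c}$, then a.a.s.\ every graph $H$ on the vertex set of $G_{n,p}$ satisfies
$$\chi(G_{n,p}\cup H)\le(1+\eps)\max\left\{\chi_0,\ \frac{\Delta(H)}{1-p}\right\}.$$
\end{theorem}

Both bounds are asymptotically tight. By Chernoff's inequality, the edges missing from a fixed set of $\lfloor t\rfloor+1>\chi_0$ vertices form a graph whose degrees are all close to $(1-p)t$, and adding them creates a clique. Thus we obtain the following.

\begin{corollary}
Let $np\to\infty$ and $1-p=n^{-o(1)}$, fix $\eps>0$, and let $(1+\eps)\chi_0\le t<n$. Then a.a.s.\ the global resilience of $G_{n,p}$ with respect to having chromatic number at most $t$ is $(1+o(1))(1-p)t^2/2$, and the local resilience is $(1+o(1))(1-p)t$.
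\end{corollary}

For example, increasing $\chi(G_{n,1/2})$ by one percent takes $(1.01^2+o(1))\,n^2/(16\log_2^2n)$ edges.

The proof in \cite{AlSu} finds a large independent set of $G_{n,p}$ that spans few edges of $H$ and then applies Tur\'an's theorem inside it. When $\Delta(H)$ is of order $\chi_0$, this loses a constant factor. We avoid the edges of $H$ while the set is being built, by an induction with a bounded number of steps. In each step we choose a short random independent set $J$ in a set $B$, and continue among its non-neighbors in a much smaller set $A$. Since $A$ is small, we can afford a union bound over all graphs $H[A]$. It shows that the non-neighbors of $J$ behave like a random subset of $A$ chosen \emph{after} $H[A]$. A container argument then transfers the induction hypothesis from $A$ to this subset.

Section 2 constructs the set $J$ and studies its non-neighbors. Section 3 contains the induction. In Section 4 we pass from independent sets to colorings and prove the two theorems, and Section 5 has some remarks. Logarithms without a base are natural, and we have not tried to optimize the numerical exponents.

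\section{Short random independent sets}

From now on $G=G_{n,p}$ has vertex set $V$, and $\frac1{cn}\le p\le1-n^{-c}$. Write
$$d=np,\qquad \bp=1-p,\qquad k=2\log_bd,\qquad f(x)=x(1-x).$$
The constant $c$ is chosen last and is sufficiently small in terms of all other constants. In Sections 2--4, $o(1)$ denotes a quantity that tends to zero as $c\to0$, uniformly in $n$ and $p$. Implied constants do not depend on $c$, and those in $O(\eps)$ are absolute. We always assume $\eps<0.01$. As $c\to0$, each of $d$, $k$ and $pk$ tends to infinity, and
$$\bp=d^{-o(1)},\qquad \bp^{\,k}=d^{-2},\qquad pk\le2\log d,\qquad \frac{d}{2\log d}\le\frac nk=\chi_0=o(d).$$
Neighborhoods $N(v)$, edge counts $e(S)$ and independence refer to $G$ unless another graph is named. We write $S_r$ for the random subset of $S$ that contains each element independently with probability $r$. Let $V_0$ be the set of vertices of degree at most $2d$.

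\begin{lemma}\label{basic}
A.a.s.\ $G$ has the following properties.
\begin{itemize}
\item[(i)] The set consisting of $V\setminus V_0$ and its neighbors has size at most $nd^{-100}$.
\item[(ii)] Every set $S$ with $|S|\le nd^{-10}$ spans at most $2|S|$ edges.
\item[(iii)] The matrix $M=(1_{uv\in G}-p)_{u,v\in V_0}$ has operator norm $O(\sqrt d)$.
\item[(iv)] For all integers $0\le i\le s\le k$, there are at most $d^{(2f(s/k)-f(i/k)+o(1))k}$ ordered pairs of independent $s$-sets with exactly $i$ common vertices.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Z=\sum_{v\notin V_0}(1+|N(v)|)$. By Chernoff's inequality $\E Z\le ne^{-d/4}$, so Markov's inequality suffices when $d\ge\log n$. One edge changes $Z$ by $O(d)$, so $Z$ has variance $O(nd^3)$ by the Efron--Stein inequality. Hence Chebyshev's inequality suffices when $d<\log n$.

(ii) The failure probability is at most
$$\sum_{s\le nd^{-10}}\Big(\frac{en}s\Big)^s\Big(\frac{esp}4\Big)^{2s}\le\sum_{s\le nd^{-10}}\big(2(s/n)^{0.8}\big)^s=O(n^{-0.8}).$$

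(iii) This estimate goes back to Feige and Ofek \cite{FO}. By \cite[Theorem 2.1]{LLV}, the following holds with probability at least $1-1/n$. If deleting the edges at some set of at most $10n/d$ vertices leaves maximum degree $d'$, then the new adjacency matrix is within $O(\sqrt d+\sqrt{d'})$, in operator norm, of the expectation of the original one. Apply this to $V\setminus V_0$ and restrict to $V_0$.

(iv) The expected number of pairs is at most $\binom n{2s-i}3^{2s}\bp^{\,2\binom s2-\binom i2}$, and $\binom n{2s-i}\le e^k(n/k)^{2s-i}\le e^kd^{2s-i}$. By Markov's inequality, with probability $1-O(k^22^{-k}/d)=1-O(1/n)$ none of these numbers exceeds its expectation by a factor of more than $2^kd=d^{o(k)}$.
\end{proof}

We assume these properties in what follows. By (iii), every $S\subseteq V_0$ satisfies
\begin{equation}\label{mix}
\sum_{v\in V_0}\big(|N(v)\cap S|-p|S|\big)^2=O(d|S|),\qquad 2e(S)\le\big(p|S|+O(\sqrt d)\big)|S|.
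\end{equation}
Call a vertex $v$ \emph{typical} for a set $B$ if $\big||N(v)\cap B|-p|B|\big|\le d^{0.8}$. Call a pair of typical vertices $u,v\in V_0$ \emph{exceptional} if $|(N(u)\cup N(v))\cap B|$ differs from $(1-\bp^2)|B|$ by more than $4d^{0.8}$. Let $B\subseteq V_0$. By \eqref{mix} with $S=B$, all but $O(nd^{-0.6})$ vertices of $V_0$ are typical. By \eqref{mix} with $S=N(v)\cap B$, each vertex $v$ lies in $O(d^{0.4})$ exceptional pairs. We call $B\subseteq V_0$ \emph{regular} if $|B|\ge nd^{-0.01}$ and all vertices of $B$ are typical for $B$.

\begin{lemma}\label{clean}
Every $X\subseteq V_0$ with $|X|\ge2nd^{-0.01}$ has a regular subset $B$ such that $|X\setminus B|=O(nd^{-0.6})$ and each vertex of $B$ has at most $d^{0.6}$ neighbors in $X\setminus B$.
\end{lemma}

\begin{proof}
Start with the set $S$ of those $v\in X$ for which $\big||N(v)\cap X|-p|X|\big|>d^{0.8}/2$. It has size $O(nd^{-0.6})$. As long as some vertex of $X\setminus S$ has more than $d^{0.6}$ neighbors in $S$, add it to $S$. If the size of $S$ ever doubled, we would have $e(S)\ge d^{0.6}|S|/2$, contrary to \eqref{mix}. Take $B=X\setminus S$ at the end.
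\end{proof}

The next lemma gives an independent set that imitates $j$ independent uniform samples from $B$. Its proof keeps the vertex weights martingales, a device used in Johansson's coloring procedure (see \cite{MR}) and by Martinsson \cite{Mar}.

\begin{lemma}\label{sample}
Let $B$ be regular, let $1\le j\le k/10^4$ be an integer, and put $a=j/|B|$ and $q=\bp^{\,j}\ge d^{-0.001}$. There is a random independent set $J\subseteq B$, whose distribution is determined by $G[B]$, with the following properties.
\begin{itemize}
\item[(a)] $\Pr[|J|=j]=1-o(1)$, and no $j$-set has probability more than $(2a)^j\bp^{\,-\binom j2}$.
\item[(b)] If $N\subseteq B$ and $|N|\le4d$, then $\big|\Pr[J\cap N=\emptyset]-(1-|N|/|B|)^j\big|\le d^{-0.1}$.
\item[(c)] $\Pr[v\in J]=(1+o(1))a$ for all $v\in B$. For distinct $u,v\in B$ we have $\Pr[u,v\in J]\le2a^2/q^2$, and $\Pr[u,v\in J]\le(1+o(1))a^2/\bp$ unless the pair is exceptional.
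\end{itemize}
\end{lemma}

\begin{proof}
Let $N[v]$ be the closed neighborhood of $v$ in $G[B]$. Put $\zeta=d^{-0.15}$ and $w_0(v)=1/|B|$ for $v\in B$. For $i=0,\dots,j-1$ do the following. First \emph{freeze} every $v$ with $w_i(N[v])>(1+\zeta)p$. A frozen vertex stays frozen and keeps its weight. Let $w_i'$ agree with $w_i$ on unfrozen vertices and vanish on frozen ones. If $|w_i'(B)-1|>\zeta$, abort the process and keep all weights fixed from then on. Otherwise choose $x_i$ according to $\pi_i=w_i'/w_i'(B)$, and for unfrozen $v$ set
$$w_{i+1}(v)=w_i(v)\,\frac{1_{x_i\notin N[v]}}{1-\pi_i(N[v])}.$$
The chosen vertices are distinct and form an independent set $J$. Each $w_i(v)$ is a martingale. The denominators are at least $\bp-3\zeta p$, so
\begin{equation}\label{wmax}
w_i(v)\le(1+o(1))\bp^{\,-i}/|B|\le\omega:=d^{0.02}/n.
\end{equation}

Fix $N\subseteq B$. Given the past, $w_{i+1}(N)$ is a constant minus $\sum_{v\in N[x_i]}z_v$, for a vector $z$ supported on $N$ with entries in $[0,\omega]$. This sum equals $((M+I)z)_{x_i}+p\sum_vz_v$. By Lemma \ref{basic}(iii), its conditional variance is at most $2\omega\|(M+I)z\|^2=O(d\omega^3|N|)$. Since $jd\le2n\log d$, the variance of $w_j(N)$ is at most $d^{0.07}|N|/n^2$.

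Suppose $|N|\le4d$. By Doob's inequality, $|w_i(N)-w_0(N)|\le\zeta p/2$ for all $i$, except with probability $O(d^{-0.63})$. Since $w_0(N[v])\le(1+2d^{-0.19})p$, any given vertex is frozen with probability $O(d^{-0.63})$. By \eqref{wmax} and Markov's inequality, the frozen weight in $N$ ever exceeds $\zeta p/2$ with probability $O(d^{-0.46})$. The same estimates hold for $N=B$, with $\zeta/2$ in place of $\zeta p/2$. Therefore, with probability $1-O(d^{-0.46})$, the process does not abort and $\pi_i(N)=|N|/|B|+O(\zeta p)$ for all $i$.

Together with \eqref{wmax} this proves (a). It also lets us couple the indicators $1_{x_i\in N}$, step by step, with independent Bernoulli variables of mean $|N|/|B|$, so that a disagreement has probability $O(j\zeta p+d^{-0.46})\le d^{-0.1}$. This proves (b), and its analogue for every initial segment of the process.

For (c), note that $\E w_i(v)=1/|B|$, and that $\pi_i(v)=(1+O(\zeta))w_i(v)$ unless $v$ is frozen or the process has aborted. These events contribute $O(\omega d^{-0.46})=o(1/|B|)$ to the expectation, so $\Pr[x_i=v]=(1+o(1))/|B|$. Next let $i<l$. The sequence $w'_l(v)$ is a supermartingale, and it vanishes once a neighbor of $v$ has been chosen. Hence by \eqref{wmax},
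$$\Pr[x_i=u,\,x_l=v]\le(1+o(1))\frac{\bp^{\,-2i-1}}{|B|^2}\Pr\big[x_0,\dots,x_{i-1}\notin N(u)\cup N(v)\big].$$
For a pair that is not exceptional, the last probability is $(1+o(1))\bp^{\,2i}$. Summing over the positions of $u$ and $v$ gives (c).
\end{proof}

We record three consequences of (b). If $u,v$ are typical for $B$, the pair $u,v$ is not exceptional, and $N'\subseteq B$ has size at most $2d$, then
\begin{gather}
\Pr[J\cap N(v)=\emptyset]=q+O(d^{-0.1}),\qquad \Pr[J\cap(N(u)\cup N(v))=\emptyset]=q^2+O(d^{-0.1}),\label{avoid}\\
\Pr[J\cap N(v)=\emptyset,\ J\cap N'\ne\emptyset]\le(1+o(1))\,qa|N'|/\bp+o(q).\label{hit}
\end{gather}
For \eqref{hit}, apply (b) to $N(v)\cap B$ and to its union with $N'$, and use $x^j-(x-z)^j\le jx^{j-1}z$.

We now show that the non-neighbors of $J$ look like a $q$-random set. The factor $\log(e/p)$ in the error probability is what allows a union bound over $H$ even when $d$ is a constant. The argument is modeled on the leftover hash lemma \cite{ILL}, with $J$ in the role of the seed. Put
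$$\xi=\bp^{\,2}/\log^2d=d^{-o(1)}.$$
In this lemma we do not condition on the properties in Lemma \ref{basic}.

\begin{lemma}\label{extract}
Fix a constant $\beta>0$, and let $1\le j\le k/10^4$ and $q=\bp^{\,j}$. Fix disjoint sets $A,B$ of size at least $nd^{-0.01}$, a distribution of a set $J\subseteq B$ that satisfies Lemma \ref{sample}(b), and a family $\cC$ of at most $\exp(q|A|/\log d)$ subsets of $A$. Now expose the edges of $G$ between $A$ and $B$, and let $U_J$ be the set of vertices of $A$ with no neighbor in $J$. Let $\cE$ be the event that all vertices of $A$ are typical for $B$ and yet
$$\Pr\nolimits_J\big[\,|U_J\setminus C|<q|A\setminus C|-\beta q|A|\ \text{ for some }C\in\cC\,\big]>\beta.$$
Then $\Pr[\cE]\le\exp\big(-\xi^4|A||B|\,p\log(e/p)\big)$.
\end{lemma}

\begin{proof}
Put $T=p|B|\log(e/p)\ge d^{0.99}$, and suppose that $\Pr[\cE]>e^{-\xi^4T|A|}$. Condition on $\cE$ and reveal the sets $N_u=N(u)\cap B$, $u\in A$, in a fixed order. Let $\mu_u$ be the conditional distribution of $N_u$ given the earlier sets, and let $\mu$ be the distribution of $B_p$. The variables $\psi_u=\log(\mu_u(N_u)/\mu(N_u))$ add up to $\log(1/\Pr[\cE])$. Also $\E\max(-\psi_u,0)\le\E e^{-\psi_u}\le1$. Hence $\sum_u\E\max(\psi_u,0)\le2\xi^4T|A|$.

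Let $\mu_u'$ be the restriction of $\mu_u$ to the sets $N$ with $\mu_u(N)\le e^{\xi^3T}\mu(N)$, and let $1-\kappa_u$ be its total mass. By Markov's inequality,
\begin{equation}\label{kappa}
\sum_{u\in A}\E\kappa_u\le2\xi|A|.
\end{equation}

Fix $u$ and the earlier sets. Every $N$ in the support of $\mu_u$ has size $p|B|+O(d^{0.8})$. For such $N$ we claim that
$$\mu\{N':|N\cap N'|>(p+\xi)|N|\}\le e^{-2\xi^3T}.$$
Indeed, if $p\le\xi^2/e^3$, the left side is at most $(ep/\xi)^{\xi|N|}\le(p/e)^{\xi|N|/2}$. Otherwise $\log(e/p)=o(1/\xi)$, and Hoeffding's bound $e^{-2\xi^2|N|}$ suffices. So these sets $N'$ have $\mu_u'$-measure at most $e^{-\xi^3T}=o(q^2)$. Every other $N'$ in the support satisfies $1-|N\cup N'|/|B|\le\bp^{\,2}+O(\xi p)$. As $j\xi p/\bp^{\,2}=o(1)$, property (b) shows that $J$ misses $N\cup N'$ with probability at most $(1+o(1))q^2$.

Let $q_u(J)$ and $q_u'(J)$ be the measures of $\{N:N\cap J=\emptyset\}$ under $\mu_u$ and $\mu'_u$. By (b) and the previous paragraph,
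$$\E_Jq_u'=(1-\kappa_u)q+o(q),\qquad \E_J(q_u')^2\le(1-\kappa_u)^2q^2+o(q^2),\qquad \E_J(q_u-q_u')\le2\kappa_uq.$$
Consequently $\E_J|q_u-q|\le(3\kappa_u+o(1))q$.

Choose $J$ independently of the graph. Given $J$ and the earlier sets, $u$ belongs to $U_J$ with probability $q_u(J)$. We can therefore couple $U_J$, one vertex at a time, with a copy of $A_q$ so that
$$\E|U_J\triangle A_q|=\sum_u\E|q_u-q|=o(q|A|),$$
where we used \eqref{kappa}. By Chernoff's inequality, $|A_q\setminus C|\ge q|A\setminus C|-\beta q|A|/2$ for all $C\in\cC$, except with probability $|\cC|e^{-\beta^2q|A|/8}=o(1)$. So the probability $\Pr_J$ in the statement has conditional expectation $o(1)$ given $\cE$. This contradicts the definition of $\cE$.
\end{proof}

\section{Independent sets that avoid the added edges}

We begin with a variant of the container lemma of Campos and Samotij \cite{CS} that is based on the hard-core model. The idea is theirs, and we include a proof because we need the conclusion in a different form. For a family $\cD$ closed under taking subsets, let $\dist(R)$ be the least number of elements whose removal from $R$ gives a member of $\cD$.

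\begin{lemma}\label{container}
Let $\cD$ be a family of subsets of $A$ that is closed under taking subsets, and let $0<r,\theta\le1/2$. There is a family $\cC$ of at most $\sum_{i\le2r|A|/\theta}\binom{|A|}i$ subsets of $A$ such that every member of $\cD$ is contained in a member of $\cC$, and $\E\dist(C_r)\le\theta r|A|$ for all $C\in\cC$.
\end{lemma}

\begin{proof}
Let $g(S)=\Pr[S\cup A_r\in\cD]$. Given $Y\in\cD$, start with $S=\emptyset$, and add to $S$ an element $v\in Y$ with $g(S\cup\{v\})<(1-\theta)g(S)$ as long as one exists. Since always $g(S)\ge(1-r)^{|A|}$, we stop with $|S|\le2r|A|/\theta$. At that point $Y$ lies in the set
$$C=\{v\in A:g(S\cup\{v\})\ge(1-\theta)g(S)\},$$
which depends only on $S$. Let $\cC$ consist of the sets $C$ obtained in this way.

Let $R$ be distributed as $A_r$ conditioned on $S\cup A_r\in\cD$. For $v\in C$ we have $\Pr[v\in R]=rg(S\cup\{v\})/g(S)\ge(1-\theta)r$. Given the status of all other elements, any $v$ belongs to $R$ with probability at most $r$. So there is a coupling with $R\subseteq A_r$. Then $R\cap C\in\cD$ and $\E|(A_r\setminus R)\cap C|\le\theta r|C|$.
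\end{proof}

We also use the following special case of an inequality of Alon, Kim and Spencer (\cite{AKS}, see \cite[Theorem 7.4.3]{AS}). If $|C|\le n$ and a function $F$ changes by at most one when an element is added or removed, then
\begin{equation}\label{aks}
\Pr\big[|F(C_r)-\E F(C_r)|>x\big]\le2e^{-x^2/(4rn)}\qquad\text{for }0<x<2rn.
\end{equation}

Given a family $\cI$, call a set \emph{$(\sigma,x)$-rich} if it contains at least $d^{xk}$ members of $\cI$ of size at least $\sigma k$.

\begin{lemma}\label{rich}
Fix constants $0\le\sigma\le1-\eps$ and $0<\alpha,\eta\le\eps/10$, and let $q=d^{-2\alpha+o(1)}$. Let $\cI$ be a family of independent subsets of $A\subseteq V$ of size at most $\sigma k$, closed under taking subsets. Let $\cD$ consist of the subsets of $A$ that are not $(\sigma-2\eta,\,f(\sigma)-2\alpha\sigma-5\eta)$-rich, and let $\cC$ be given by Lemma \ref{container} with $r=qd^{-3\eta}$ and $\theta=d^{-2\eta}/2$. Then $|\cC|\le\exp(q|A|/\log d)$, and no $C\in\cC$ is $(\sigma-\eta^2/10,\,f(\sigma)-\eta^2/10)$-rich.
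\end{lemma}

\begin{proof}
The bound on $|\cC|$ holds because $2r/\theta=4qd^{-\eta}$. Suppose that some $C\in\cC$ is rich in the stated sense. By the pigeonhole principle, there are an integer $s=\sigma'k$ with $0\le\sigma-\sigma'\le\eta^2/10$ and a family $\cF\subseteq\cI$ of $s$-subsets of $C$ such that
$$|\cF|\ge d^{(f(\sigma)-\eta^2/9)k}\ge d^{(f(\sigma')-\eta^2/4)k}.$$
Put $\lambda=2\alpha+3\eta$, so that $r=d^{-\lambda+o(1)}$, and put $u=\lceil\eta k\rceil$. Let $Z$ be the number of members of $\cF$ inside $C_r$. Let $Z_T$ be the number of these that contain a set $T$, and let $Z^*=\sum_{|T|=u}Z_T^2$. By Lemma \ref{basic}(iv),
$$\E Z^*\le\sum_{u\le i\le s}2^sr^{2s-i}d^{(2f(\sigma')-f(i/k)+o(1))k}\le r^{2s}d^{(2f(\sigma')-\eta(1-\lambda-\eta)+o(1))k}.$$
Here we used that $x(1-\lambda-x)\ge\eta(1-\lambda-\eta)$ for $\eta\le x\le1-\eps$. On the other hand,
$$\Lambda:=\binom{\lfloor2\theta rn\rfloor}{u}\le d^{(\eta(1-\lambda-2\eta)+o(1))k}.$$
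Thus $\Lambda\,\E Z^*\le r^{2s}d^{(2f(\sigma')-\eta^2+o(1))k}\le(r^s|\cF|/2)^2$, and so $Z-\sqrt{\Lambda Z^*}$ has expectation at least $r^s|\cF|/2$. This variable never exceeds $|\cF|$. Hence, with probability at least $r^s/4$, it is at least $r^s|\cF|/4$.

Suppose this happens, and let $Q$ be any set of at most $2\theta rn$ vertices. By the Cauchy--Schwarz inequality, at most $\sum_{T\subseteq Q,\,|T|=u}Z_T\le\sqrt{\Lambda Z^*}$ members of $\cF$ inside $C_r$ have $u$ or more vertices in $Q$. For each of the other members $I$ inside $C_r$, the set $I\setminus Q$ belongs to $\cI$ and has size at least $(\sigma-2\eta)k$. Each such set arises from at most $\sum_{i<u}\binom ni\le d^{(\eta+o(1))k}$ members. So their number is at least
$$r^s|\cF|\,d^{-(\eta+o(1))k}\ge d^{(f(\sigma)-2\alpha\sigma-5\eta)k},$$
which means that $C_r\setminus Q\notin\cD$.

We have shown that $\Pr[\dist(C_r)>2\theta rn]\ge r^s/4\ge\exp(-O(n\log^2d/d))$. By Lemma \ref{container} and \eqref{aks}, the same probability is at most $2e^{-\theta^2rn/4}\le2\exp(-nd^{-\eps})$. This is a contradiction.
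\end{proof}

We can now carry out the induction. Put
$$h=\lceil20/\eps^2\rceil,\qquad\alpha=\eps/h,\qquad j=\lfloor\alpha k\rfloor.$$
An \emph{$(\ell,\gamma)$-system} consists of a number $m\ge nd^{-\gamma}$, sets $W_1,\dots,W_\ell\subseteq V_0$ (not necessarily disjoint), and a graph $H$ on their union, such that
$$|W_i|\ge(h+i)m\quad\text{for all }i,\qquad \Delta(H)\le(1-\eps+\gamma)\bp\,m/j.$$
A set is \emph{admissible} for $W_1,\dots,W_\ell$ and $H$ if it is independent in $G$, spans at most $\eps\ell j$ edges of $H$, and is a disjoint union of sets $I_i\subseteq W_i$ with $|I_i|\le j$.

\begin{prop}\label{induction}
For every integer $\ell\ge0$ with $\ell\alpha\le1-\eps$ and every $\delta>0$, there is $\gamma>0$ such that a.a.s.\ every $(\ell,\gamma)$-system has at least $d^{(f(\ell\alpha)-\delta)k}$ admissible sets of size at least $(\ell\alpha-\delta)k$.
\end{prop}

\begin{proof}
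For $\ell=0$ take the empty set. To pass from $\ell$ to $\ell+1$, put $\sigma=\ell\alpha$ and $\eta=\min(\delta,\eps)/10$. Let $\gamma_0$ be given by the induction hypothesis with $\eta^2/10$ in place of $\delta$, and set $\gamma=\min(\gamma_0/2,\eta)$.

Consider an $(\ell+1,\gamma)$-system. We may assume that $|W_i|=\lceil(h+i)m\rceil$, so the union $W$ of these sets has size $O(m)$. The number $\Delta=(1-\eps+\gamma)\bp m/j$ satisfies $d^{0.99}\le\Delta=o(d)$.

\medskip\noindent\emph{The sets $A$ and $B$.}
Let $\rho=\xi^5$. By Chernoff's inequality applied to a $\rho$-random subset of $W$, there is $A'\subseteq W$ such that $|A'\cap W_i|=(1+o(1))\rho|W_i|$ for all $i$, and at most $n/d$ vertices have more than $(1+\xi)\rho\Delta$ $H$-neighbors in $A'$. Remove these vertices. Apply Lemma \ref{clean} to what remains of $W_1\setminus A'$ to get a regular set $B$. Let $A$ consist of the remaining vertices of $A'$ that are typical for $B$.

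Only $O(nd^{-0.6})=o(\rho m)$ vertices are lost in these steps. Therefore $|B|\ge hm$ and $\rho m\le|A|=O(\rho m)$, and every vertex of $A\cup B$ has at most $(1+\xi)\rho\Delta$ $H$-neighbors in $A$. Moreover, for some $m'=(1-o(1))\rho m$ we have $|W_i\cap A|\ge(h+i)m'$ for all $i$.

Let $J\subseteq B$ be the random set of Lemma \ref{sample}, and note that $q=\bp^{\,j}=d^{-2\alpha+o(1)}$. Let $\cI$ be the family of sets admissible for $W_2\cap A,\dots,W_{\ell+1}\cap A$ and $H[A]$. Define $\cD$ and $\cC$ as in Lemma \ref{rich}. If $C\subseteq A$ and $|A\setminus C|\le m'$, then $m'$, the sets $W_2\cap C,\dots,W_{\ell+1}\cap C$ and the restriction of $H$ form an $(\ell,\gamma_0)$-system. By the induction hypothesis such a set $C$ is $(\sigma-\eta^2/10,f(\sigma)-\eta^2/10)$-rich. So Lemma \ref{rich} gives
\begin{equation}\label{miss}
|A\setminus C|>m'\qquad\text{for all }C\in\cC.
\end{equation}

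\noindent\emph{The union bound.}
Let $\beta\le\eps/10$ be a constant so small that $\beta|A|\le\eps m'/10$. We claim that a.a.s.\ the event $\cE$ of Lemma \ref{extract} occurs for none of the $A,B,J,\cC$ that arise in this way.

The distribution of $J$ and the family $\cC$ are determined by $G[A]$ and $G[B]$ together with the following data: the sets $A$, $B$, $W_i\cap A$, and the graph $H[A]$. Fix the data in advance and expose $G[A]$ and $G[B]$. We may ignore outcomes for which $J$ fails Lemma \ref{sample}(b). For all other outcomes, Lemma \ref{extract} bounds the conditional probability of $\cE$ by $\exp(-\xi^4|A||B|p\log(e/p))$.

There are $e^{O(n)}$ choices for the sets. The graph $H[A]$ has at most $|A|^2/j\le p|A|^2$ edges, so there are at most $\exp(|A|^2p\log(e/p))$ choices for it. Since $|A|=O(\xi^5|B|)$ and $\xi^4|A||B|p\ge nd^{0.9}$, the total probability is at most $e^{-n}$. This proves the claim.

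\medskip\noindent\emph{Extending $J$.}
By the claim and \eqref{miss}, with probability at least $1-\eps/10$ over $J$,
\begin{equation}\label{out}
|U_J\setminus C|\ge(1-\eps/10)qm'\qquad\text{for all }C\in\cC.
\end{equation}
Let $Y_J$ be the set of vertices of $U_J$ with no $H$-neighbor in $J$. There are at most $(1+\xi)\rho\Delta|B|$ edges of $H$ between $A$ and $B$, so \eqref{hit} gives
$$\E|U_J\setminus Y_J|\le(1+o(1))\,qj\rho\Delta/\bp+o(q|A|)\le(1-0.9\eps+o(1))qm'.$$
By Markov's inequality, $|U_J\setminus Y_J|<(1-\eps/10)qm'$ with probability at least $0.7\eps$. If this and \eqref{out} both hold, then $Y_J$ lies in no member of $\cC$, and hence $Y_J\notin\cD$. Finally, by Lemma \ref{sample}(c),
$$\E e_H(J)\le\tfrac12|B|a^2\big((1+o(1))\Delta/\bp+O(d^{0.4}/q^2)\big)\le jm/|B|\le j/h,$$
so $e_H(J)>\eps j$ has probability at most $\eps/20$.

Altogether, with probability at least $\eps/2$ we have $|J|=j$, $e_H(J)\le\eps j$ and $Y_J\notin\cD$. By Lemma \ref{sample}(a), the number of such sets $J$ is at least
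$$\frac\eps2\,(2a)^{-j}\bp^{\binom j2}\ge d^{(f(\alpha)-\eta)k}.$$
For each of them, $Y_J$ contains at least $d^{(f(\sigma)-2\alpha\sigma-5\eta)k}$ sets $I\in\cI$ of size at least $(\sigma-2\eta)k$. No edge of $G\cup H$ joins $I$ to $J$, so $I\cup J$ is admissible for the original system. These unions are distinct because $A\cap B=\emptyset$. The identity $f(\alpha)+f(\sigma)-2\alpha\sigma=f(\sigma+\alpha)$ completes the proof.
\end{proof}

We will use the proposition through the following weighted statement.

\begin{corollary}\label{weighted}
For every $\eps>0$ there is $\gamma(\eps)\in(0,1)$ such that a.a.s.\ the following holds. Let $D\ge d^{1-\gamma(\eps)}$, let $W\subseteq V_0$ have at most $Dk$ vertices, and let $H$ be a graph on $W$ with $\Delta(H)\le\bp D$. Then for every $w:W\to[0,w_{\max}]$ there is a set $I\subseteq W$, independent in $G\cup H$, with
$$w(I)\ge w(W)/D-\eps kw_{\max}.$$
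\end{corollary}

\begin{proof}
It suffices to obtain an error of $O(\eps)kw_{\max}$. Take $\gamma$ that works in Proposition \ref{induction} for $\delta=\eps$ and all $\ell$. Put $m=\lceil jD/(1-\eps)\rceil\ge nd^{-\gamma}$ and $\ell=\max(0,\lfloor|W|/m\rfloor-h)$. Then $\ell\alpha\le1-\eps$.

List $W$ in order of decreasing weight and cut the list into blocks of size $m$, padding the last one with zeros. Let $W_i$ be the union of the first $h+i$ blocks. This gives an $(\ell,\gamma)$-system, so there is an admissible set of size at least $\ell j-\eps k$. Deleting at most $\eps k$ of its vertices leaves a set $I$ that is independent in $G\cup H$. Every vertex of $W_i$ weighs at least the average of block $h+i+1$, so
$$w(I)\ge\frac jm\big(w(W)-(h+1)mw_{\max}\big)-2\eps kw_{\max}.$$
Now use $j/m\ge(1-2\eps)/D$, $w(W)/D\le kw_{\max}$ and $(h+1)j\le2\eps k$.
\end{proof}

\section{Coloring the enlarged graph}

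Both main theorems follow from one statement. Fix a constant $K\ge1$. Given a graph $H$ on $V$ and numbers $y_v\in[1,K]$ for $v\in V$, call a set $W$ \emph{$\tau$-light} if $|W|\le\tau k$, at most $K\tau$ vertices of $W$ have $y_v>1$, and
$$\sum_{u\in N_H(v)\cap W}y_u\le\bp\,\tau y_v\qquad\text{for all }v\in W.$$

\begin{theorem}\label{light}
Fix $\eps$ and $K$. A.a.s., for all $H$, $y$ and $t$ such that $V$ is $t$-light, $\chi(G\cup H)\le(1+\eps)t$.
\end{theorem}

Since $x+1/x\ge2$, every subset $S$ of a $\tau$-light set satisfies
\begin{equation}\label{mad}
2e_H(S)\le\sum_{v\in S}\ \sum_{u\in N_H(v)\cap S}\frac{y_u}{y_v}\le\tau|S|.
\end{equation}
Together with \eqref{mix}, greedy coloring shows that every $\tau$-light $W\subseteq V_0$ has
\begin{equation}\label{greedy}
\chi\big((G\cup H)[W]\big)\le\tau+p|W|+O(\sqrt d).
\end{equation}

We first prove a fractional version of Theorem \ref{light}.

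\begin{lemma}\label{fractional}
Fix $\eps$ and $K$. A.a.s.\ the following holds for all $H$, $y$ and $\tau\ge d/\log^6d$. If $W\subseteq V_0$ is $\tau$-light, then there is a random subset of $W$ that is independent in $G\cup H$ and contains each vertex of $W$ with probability at least $1/((1+\eps)\tau)$.
\end{lemma}

\begin{proof}
By \eqref{greedy} we may assume that $|W|\ge2nd^{-0.01}$. By the minimax theorem, and after rescaling $\eps$, it suffices to find for every $w:W\to[0,\infty)$ an independent set of $G\cup H$ of weight at least $(1-O(\eps))w(W)/\tau$. Corollary \ref{weighted} is useful only when no weight is much larger than $w(W)/(\tau k)$, so we treat the heaviest vertices separately.

Define constants $\delta_0=1$ and $\delta_{i+1}=\eps^2\delta_i\gamma(\eps\delta_i)/(10^5K)$. Let $X_i$ consist of the $\lfloor\delta_i\tau k\rfloor$ heaviest vertices of $W$, or of all of $W$ if it has fewer vertices. Choose $i\le1/\eps$ with $w(X_i\setminus X_{i+1})\le\eps w(W)$, and write $\gamma=\gamma(\eps\delta_i)$. Put $X=X_{i+1}\cup\{v\in W:y_v>1\}$. Then $2nd^{-0.01}\le|X|\le2\delta_{i+1}\tau k$.

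Take $B\subseteq X$ from Lemma \ref{clean}, and let $S=X\setminus B$. Apply Lemma \ref{sample} with
$$j=\lceil|B|/(\eps\tau)\rceil\le\eps\delta_i\gamma k/(10^4K).$$
Then $q\ge d^{-\gamma/2}$ and $1/(\eps\tau)\le a\le d^{-0.98}$. Let $J\subseteq B$ be the resulting set, and let $J'$ be an independent copy of $S_a$.

\medskip\noindent\emph{The heavy vertices.}
By \eqref{mix} and Lemma \ref{clean} we can order $X$, with $S$ first, so that each vertex has at most $d^{0.6}$ earlier neighbors in $S$. Let $J''$ consist of the vertices of $J\cup J'$ with no earlier neighbor in $J'$. This set is independent in $G$, and it contains each $v\in X$ with probability $(1+o(1))a$. By Lemma \ref{sample}(c) and lightness,
$$\E\Big[\sum_{u\in N_H(v)\cap J''}y_u\ \Big|\ v\in J''\Big]\le(1+o(1))a\tau y_v+O(ad^{0.4}/q^2)=(1+o(1))a\tau y_v.$$
We now use the weighted Caro--Wei argument. Give each $v\in J''$ an independent exponential variable of rate $y_v$, and put $v$ in $I_0$ if its variable is smaller than those of its $H$-neighbors in $J''$. Given $J''$, this has probability $y_v/(y_v+\sum_{u\in N_H(v)\cap J''}y_u)$. The set $I_0$ is independent in $G\cup H$, and by Jensen's inequality
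\begin{equation}\label{heavy}
\Pr[v\in I_0]\ge(1-o(1))\frac a{1+a\tau}\ge\frac{1-2\eps}\tau\qquad\text{for all }v\in X.
\end{equation}

\noindent\emph{The other vertices.}
Every vertex outside $X_i$ has weight at most $w_{\max}=w(W)/(\delta_i\tau k)$. Let $R$ be the set of vertices of $W\setminus(X_i\cup X)$ that are typical for $B$. Since $nd^{-0.6}=o(\tau k)$, we have $w(X)+w(R)\ge(1-2\eps)w(W)$. If $R$ is empty, we are done by \eqref{heavy}. Otherwise $\delta_i\tau k\le n$, and so $\tau=o(d)$.

Let $R'$ be the set of vertices of $R$ with no neighbor in $J$, and put $D=(1+\eps)q\tau\ge d^{1-\gamma}$. By \eqref{avoid}, $\E w(R')=(1+o(1))qw(R)$. Obtain $R''$ from $R'$ by deleting
\begin{itemize}
\item[(1)] the vertices with an $H$-neighbor in $J\cup J'$ or a $G$-neighbor in $J'$;
\item[(2)] the vertices with more than $\bp D$ $H$-neighbors in $R'$, and all vertices if $|R'|>Dk$.
\end{itemize}
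At most $K\bp\tau|X|$ edges of $H$ join $X$ to $R$, and at most $2d|S|$ edges of $G$ leave $S$. By \eqref{avoid} and \eqref{hit}, the expected number of vertices deleted in (1) is at most
$$2qaK\tau|X|+4qad|S|+o(q|R|)\le3qKj\tau+o(q\tau k)\le\eps\delta_iq\tau k.$$
Their expected weight is therefore at most $\eps qw(W)$. For (2), the estimates \eqref{avoid} and the bound on exceptional pairs show that every $N\subseteq R$ satisfies
$$\E\big(|N\cap R'|-q|N|\big)^2=O\big(d^{-0.1}|N|^2+d^{0.4}|N|\big).$$
Apply this to $N=R$, which has size at most $\tau k$, and to $N=N_H(v)\cap R$, which has size at most $\bp\tau$ for $v\in R$. It follows that each vertex is deleted in (2) with probability $O(d^{-0.1}/q^2)=o(q)$. Hence $\E w(R'')\ge qw(R)-2\eps qw(W)$.

Corollary \ref{weighted}, with $\eps\delta_i$ in place of $\eps$, gives $I_1\subseteq R''$, independent in $G\cup H$, with $w(I_1)\ge w(R'')/D-\eps w(W)/\tau$. The set $I_0\cup I_1$ is independent in $G\cup H$. By \eqref{heavy}, its expected weight is at least $(1-O(\eps))w(W)/\tau$.
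\end{proof}

\begin{proof}[Proof of Theorem \ref{light}]
It suffices to use $(1+O(\eps))t$ colors. Note that $t\ge n/k\ge d/(2\log d)$. By Lemma \ref{basic}(i) and (ii), every set $S$ spans at most $(d+2)|S|$ edges of $G$, so \eqref{mad} gives $\chi(G\cup H)\le t+2d+5$. We may therefore assume that $t\le\min(n,d^2)$.

We first color almost all vertices by a version of R\"odl's nibble \cite{Rod}. When $G$ is sparse, a tiny set may be left over. This set can still contain a clique of $H$ of size close to $t$, so it has to reuse the old colors.

\medskip\noindent\emph{Coloring almost all vertices.}
Consider the following functions on $V$:
$$g_v(u)=\frac{y_u}{\bp y_v}1_{u\in N_H(v)}\quad(v\in V),\qquad g'(u)=\frac tn,\qquad g''(u)=\frac{1_{y_u>1}}K.$$
Each takes values in $[0,K/\bp]$ and has total sum at most $t$. Some vertices will be \emph{discarded}, and we call $g'$, $g''$ and the $g_v$ with $v$ not discarded \emph{active}. Let $W$ be the set of vertices that are neither colored nor discarded. We maintain a number $\tau$ such that $g(W)\le\tau$ for every active $g$. This implies that $W$ is $\tau$-light. At the start we discard $V\setminus V_0$ and set $\tau=t$.

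Let $L=\lceil\log^2d\rceil$, and take disjoint palettes $P_1,\dots,P_L$ of $\lceil(1+5\eps)t/L\rceil$ colors each. As long as $\tau>t/\log^2d$, perform the following round. Partition $W$ at random into $W^1,\dots,W^L$, and put $\tau_1=(1+\eps)\tau/L$. Test the inequalities $g(W^i)\le\tau_1$ for all $i$ and all active $g$. Whenever a test fails for $g_v$, we discard $v$, even if it is already colored. If a test fails for $g'$ or $g''$, we abort. By Chernoff's inequality, a test fails with probability at most $d^{-200}$.

After discarding, each $W^i$ is $\tau_1$-light. In each $W^i$ take $\lceil\eps\tau/L\rceil$ independent samples of the set in Lemma \ref{fractional}, and give them unused colors from $P_i$. A vertex in several samples takes any one of their colors. A vertex of $W^i$ stays uncolored with probability at most $e^{-\eps/(1+\eps)^2}\le1-\eps+3\eps^2$. Replace $\tau$ by $(1-\eps+4\eps^2)\tau$, and test $g(W)\le\tau$ for the new $W$ and all active $g$. The contributions of the $L$ parts to $g(W)$ are independent and lie in $[0,\tau_1]$. By Hoeffding's inequality, such a test fails with probability at most $e^{-\eps^4L}\le d^{-200}$.

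There are $O(\log\log d)$ rounds, and the values of $\tau$ add up to at most $t/(\eps-4\eps^2)$, so the palettes are large enough. With positive probability we never abort and discard at most $2nd^{-100}$ vertices in total. Fix such an outcome. By summing the bounds on $g_v(W^i)$ over the rounds, we see that
\begin{equation}\label{frugal}
\text{a vertex that is not discarded has $O(t/L)$ $H$-neighbors colored from any one $P_i$.}
\end{equation}
The final $W$ has at most $n/\log^2d$ vertices, so by \eqref{greedy} we can color it with $o(t)$ new colors. If no vertex was discarded, we are done. Otherwise $d^{100}\le2n$.

\medskip\noindent\emph{Coloring the discarded vertices.}
Let $X$ consist of the discarded vertices, the $G$-neighbors of $V\setminus V_0$, and the vertices with $y_v>1$ together with their $H$-neighbors. Since $t\le d^2$, we have $|X|\le nd^{-50}$. As long as some vertex outside $X$ has at least five $G$-neighbors in $X$, add it to $X$. By Lemma \ref{basic}(ii), this stops before the size of $X$ doubles. Uncolor $X$. Let $Y$ be the set of vertices outside $X$ that are colored from the palettes, and for $v\in Y$ let $\phi(v)$ be the index of its palette. Every $H$-edge between $X$ and $Y$ has $y=1$ at both ends, and every vertex with a $G$-neighbor in $Y$ belongs to $V_0$.

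We extend $\phi$ to $X$ at random. For each $x\in X$ take a set $\Gamma_x$ of $\lceil\eps L\rceil$ indices, and choose $\phi(x)\in\Gamma_x$ uniformly and independently. As in Lov\'asz's partition argument \cite{Lov}, we take the sets $\Gamma_x$ that minimize the expectation of $\sum y_uy_v$ over the edges $uv$ of $H[X\cup Y]$ with $\phi(u)=\phi(v)$. By minimality, $\Gamma_x$ consists of indices $i$ with the smallest values of
$$\sum_{u\in N_H(x)\cap(X\cup Y)}y_u\Pr[\phi(u)=i].$$
These $L$ values add up to at most $ty_x$, so for $i\in\Gamma_x$ the value is at most $ty_x/((1-\eps)L)$.

Call $v\in Y$ \emph{evicted} if it has a $G$-neighbor $x\in X$ with $\phi(x)=\phi(v)$. We claim that $\phi$ can be chosen so that
\begin{gather}
\sum_{u\in N_H(x):\ \phi(u)=\phi(x)}y_u\le(1+2\eps)ty_x/L\qquad\text{for each }x\in X,\label{load}\\
\text{each $z\in Y$ has at most $\eps t$ evicted $H$-neighbors.}\label{evict}
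\end{gather}
For a given $x$, Chernoff's inequality shows that \eqref{load} fails with probability at most $d^{-200}$. The number of evicted $H$-neighbors of $z$ is at most
$$\sum_{x\in X}\big|\{v\in Y\cap N_H(z)\cap N(x):\phi(v)=\phi(x)\}\big|.$$
The terms of this sum are independent, and each is $O(t/L)$ by \eqref{frugal}. The sum has expectation at most $4t/(\eps L)$. So \eqref{evict} fails for $z$ with probability $e^{-\Omega(L)}\le d^{-200}$. Each of these events depends on $O(t)$ of the variables $\phi(x)$, and each variable affects $O(dt)$ events. The claim follows from the Lov\'asz Local Lemma.

There are at most $2d|X|\le nd^{-10}$ evicted vertices. By Lemma \ref{basic}(ii) and \eqref{evict}, we can recolor them with at most $\eps t+5$ new colors. Let $Y_i$ be the set of vertices that still have a color from $P_i$, and consider a nonempty $S\subseteq X$ on which $\phi=i$. No edge of $G$ joins $S$ to $Y_i$, and $e(S)\le2|S|$. The first inequality in \eqref{mad}, together with \eqref{load}, gives
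$$2e_H(S)+e_H(S,Y_i)\le(1+2\eps)t|S|/L.$$
Hence some vertex of $S$ has at most $(1+2\eps)t/L+4<|P_i|$ neighbors in $S\cup Y_i$ in the graph $G\cup H$. Thus the vertices of $X$ with $\phi=i$ can be colored greedily from $P_i$, in a suitable order. In total we have used $(1+6\eps+o(1))t$ colors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Apply Theorem \ref{light} with $y\equiv1$ and $t=\max\{n/k,\Delta(H)/\bp\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We may assume that $H$ and $G$ have no common edge. Let $t$ be the maximum in the statement, and let $D_v$ be the degree of $v$ in $H$. Then $\sum_vD_v\le\bp t^2$. Call $v$ \emph{bad} if
$$D_v>\bp t/\eps\qquad\text{or}\qquad\sum_{u\in N_H(v)}D_u>(1+2\eps)\bp^{\,2}t^2.$$
At most $\eps t$ vertices are bad for the first reason. If $p\le\eps$, no vertex is bad for the second reason. If $p>\eps$, then $V_0=V$ by Lemma \ref{basic}(i), and
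$$\sum_{u\in N_H(v)}D_u\le\sum_{u\notin N(v)}D_u\le\bp^{\,2}t^2-(MD)_v.$$
Since $\|MD\|^2=O(n^4)$, only $O(n^4/(\bp t)^4)=d^{o(1)}=o(t)$ vertices are bad for the second reason.

Delete the edges of $H$ at the bad vertices, and call the resulting graph $H'$. Put $y_v=1$ if $v$ is bad, and otherwise put
$$y_v=\max\left\{1,\sqrt{D_v/(\eps^3\bp t)}\right\}.$$
Then $y_v\le\eps^{-2}$, and at most $\eps^{-3}t$ vertices have $y_v>1$. If $v$ is not bad, then $D_v\le\sqrt{\bp t/\eps}\sqrt{D_v}\le\eps\bp ty_v$. So by the Cauchy--Schwarz inequality,
$$\sum_{u\in N_{H'}(v)}y_u\le D_v+\sqrt{\frac{D_v}{\eps^3\bp t}}\,\Big(\sum_{u\in N_H(v)}D_u\Big)^{1/2}\le(1+2\eps)\bp ty_v.$$
Thus $V$ is $(1+2\eps)t$-light for $H'$, with $K=\eps^{-3}$. Color $G\cup H'$ using Theorem \ref{light}, and then give each bad vertex a color of its own. This is a proper coloring of $G\cup H$ with $(1+O(\eps))t$ colors.
\end{proof}

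\section{Concluding remarks and open problems}

Lemma \ref{fractional} also gives a Tur\'an-type theorem that reaches the independence number of the random graph. In the range of our theorems, a.a.s.\ every graph $H$ satisfies
$$\alpha(G_{n,p}\cup H)\ge(1-2\eps)\min\left\{2\log_b(np),\ \frac{(1-p)n^2}{2e(H)}\right\}.$$
To see this, let $s$ be $1-\eps$ times the minimum. Starting from $W=V_0$, repeatedly delete a vertex with more than $\bp|W|/s$ $H$-neighbors in $W$. Since $e(H)\le(1-\eps)\bp n^2/(2s)$, this stops with $|W|=\Omega(n)$. The final set is $(|W|/s)$-light with $y\equiv1$, so it contains an independent set of $G\cup H$ of size at least $s/(1+\eps)$.

Wilf \cite{Wilf} proved that $\chi(H)\le\lambda(H)+1$, where $\lambda(H)$ is the largest adjacency eigenvalue. The hypothesis of Theorem \ref{light} says that $\lambda(H)\le(1-p)t$ is certified by a vector $y$ of a special form. It would be interesting to decide whether Theorem \ref{local} remains true with $\lambda(H)$ in place of $\Delta(H)$.

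Finally, our results concern only the first-order term of the chromatic number. Alon and Sudakov also asked how many edges are needed to increase $\chi(G_{n,p})$ by a term of lower order. Our method does not address this question.

\end{document}
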